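# Valid Randomization Tests with Sub-Gaussian Power from Logarithmically Many Evaluations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The usual Monte Carlo test with $M$ null samples cannot reject at a level below $1/(M+1)$. Liu, Xu and Xing (2026) proposed to pass this floor by estimating the sub-Gaussian parameter of the null distribution. We show that the power of a sub-Gaussian tail bound can be reached with exponentially fewer evaluations than the Monte Carlo test needs, and with no loss of finite-sample validity. For a null distribution on $N$ independent coordinates, or on permutations of $N$ items, we construct a test that has level $\alpha$ for every black-box statistic. If the statistic has bounded differences and no dominant coordinate, the test rejects with probability at least $3/4$ whenever McDiarmid's tail bound is at most $\alpha^{1+\varepsilon}$, although it does not know the constants in that bound. For additive statistics it attains the exponent given by the true variance. The test uses $O(\varepsilon^{-1}\log(1/\alpha)+\log\log N)$ evaluations. For random signs, we prove that the optimal number of evaluations is of order $\varepsilon^{-1}\log(1/\alpha)+\min\{\log\log N,1/\alpha\}$.

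## 1 Introduction

A randomization test compares the observed value $T(x)$ of a statistic with the law of $T(X)$, where $X$ has a known null distribution $P$. Typical examples of $X$ are random signs, independent treatment assignments and uniform permutations. When the law of $T(X)$ cannot be computed, one evaluates $T$ at $M$ independent draws from $P$ and reports the rank of $T(x)$. The resulting $p$-value is valid for every $T$, but it is never below $1/(M+1)$. A Bonferroni correction over $G$ hypotheses therefore needs order $G$ evaluations, which is prohibitive when each evaluation runs a whole analysis pipeline.

This problem led Liu, Xu and Xing (2026) to study the sub-Gaussian parameter $\xi_\star^2$ of $T(X)-\mathbb ET$. If $\xi_\star^2$ and $t=T(x)-\mathbb ET>0$ were known, one could report
$$
\exp\{-t^2/(2\xi_\star^2)\}. \tag{1}
$$
They replace $\xi_\star^2$ by an estimate from the null samples. Their justification is asymptotic in $M$, and their minimax bounds show that the estimate can converge very slowly. This leaves open whether a test that is valid in finite samples can have the power of a bound like (1) when $M\ll1/\alpha$, and how many evaluations it needs.

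Our approach is to change the points at which $T$ is evaluated. We move from a null sample to the observation one block of coordinates at a time. At each step we compare the observed block with fresh copies of that block. Under the null, each comparison is exchangeable given the earlier ones, so the evidence from different steps can be multiplied whatever $T$ is. Under the alternative, the logarithms of the factors telescope to a Chernoff exponent. The main difficulty is that a nonlinear statistic may make its whole increase within a few steps, and one comparison carries only limited evidence. We recover the missing evidence with a second test, based on hypercontractivity.

The paper is organized as follows.

1. **Section 2:** We determine, up to a constant factor, the number of evaluations with which a valid sign-flip test can attain the sub-Gaussian exponent. The upper bound holds for every product null distribution.
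2. **Section 3:** We construct the test. One of its components already attains McDiarmid's exponent up to a constant factor, with no side conditions.
3. **Section 4:** We extend the test to permutations. It attains the Maurey–McDiarmid bound for Lipschitz statistics, and the bound (1) for linear statistics.

**Related Work:** Monte Carlo tests go back to Dwass (1957); see also Hemerik and Goeman (2018). Besag and Clifford (1989) produce exchangeable copies of the data from a Markov chain. Dombowsky, Engelhardt and Ramdas (2026) combine such copies with the soft-rank e-value of Wang and Ramdas (2022). A rank among $M+1$ exchangeable values gives a $p$-value of at least $1/(M+1)$, and a soft rank is at most $M+1$. Each step of our chain is a comparison of this kind.

Harrison (2012) obtains valid small $p$-values by importance sampling, where power requires a proposal suited to the statistic. Tail fitting (Knijnenburg et al., 2009) and multilevel splitting (Golikov et al., 2026) estimate small permutation $p$-values. We know of no earlier black-box test that has both finite-sample validity and a power guarantee with $O(\log(1/\alpha))$ evaluations.

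Several of our tools are borrowed. Multiplying local weights along a path to a given configuration is the idea behind Rosenbluth weights (Siepmann and Frenkel, 1992) and reverse annealing (Burda, Grosse and Salakhutdinov, 2015). Our telescoping identity is a discrete form of the forward–backward martingale decomposition of Lyons and Zheng (1988). Requiring a guarantee for all functions and accuracy only for Lipschitz ones has a precedent in differential privacy (Jha and Raskhodnikova, 2013).

**Notation:** We write $\ell=\log(1/\alpha)$ and $[n]=\{1,\dots,n\}$, and we assume $N\ge16$. Statistics are real-valued and measurable. The mean $\mathbb ET$ and variance $\operatorname{Var}T$ are taken under $P$. An e-value is a nonnegative random variable whose null mean is at most one.

## 2 Evaluation Complexity of Randomization Tests

A *test with $M$ evaluations* is a randomized algorithm that receives $x$ and $T(x)$, evaluates $T$ at no more than $M$ adaptively chosen points, and then decides whether to reject. It knows $P$ and has no other information about $T$. It is *valid* if, for every $T$, it rejects with probability at most $\alpha$ when $x$ is drawn from $P$.

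Two elementary obstructions shape the problem.

**Proposition 1.** *Let $P$ be uniform on a finite set $\Omega$ with $|\Omega|\ge\max\{3,2M\}$, and consider a valid test with $M$ evaluations.*

*(a) Suppose the decision depends only on $T(x)$ and the values of $T$ at $M$ independent draws from $P$. Then every pair $(T,x)$ is rejected with probability at most $2e(M+1)\alpha$.*

*(b) For $T=\mathbb 1_{\{x\}}$, the bound (1) is at most $1/(|\Omega|-1)$. Yet the probability of rejecting $(\mathbb 1_{\{x\}},x)$, averaged over $x$, is at most $e(M+1)\alpha$.*

By (a), no plug-in rule based on independent null samples is both valid and powerful when $M\ll1/\alpha$. By (b), no test can match (1) for all statistics with so few evaluations. A power guarantee must use some stability of $T$.

Let $P=P_1\otimes\dots\otimes P_N$. Let $c_i$ be the supremum of $|T(y)-T(y')|$ over points that differ only in coordinate $i$, and put
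$$
v_i=\sup_y\operatorname{Var}T(y_1,\dots,y_{i-1},X_i,y_{i+1},\dots,y_N)\le c_i^2/4 .
$$
Fix $\kappa\ge4$. Let $\mathcal A(\alpha,\varepsilon)$ be the class of pairs $(T,x)$ for which some $\sigma>0$ satisfies
$$
\sum_iv_i\le\sigma^2,\qquad\sum_ic_i^2\le\kappa\sigma^2,\qquad\max_ic_i\le\sigma/\ell, \tag{2}
$$
$$
T(x)-\mathbb ET\ge\sigma\sqrt{2(1+\varepsilon)\ell}. \tag{3}
$$
Condition (3) says that (1), with $\sigma^2$ in place of $\xi_\star^2$, is at most $\alpha^{1+\varepsilon}$. Let $M^\star(P,\alpha,\varepsilon)$ be the least $M$ for which some valid test with $M$ evaluations rejects every pair in $\mathcal A(\alpha,\varepsilon)$ with probability at least $3/4$. Our main result is the following.

**Theorem 1.** *There is a constant $C$, depending only on $\kappa$, such that the following hold whenever $C\ell^{-1/2}\le\varepsilon\le1$.*

*(a) For every product distribution $P$ on $N$ coordinates,*
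$$
M^\star(P,\alpha,\varepsilon)\le C\left(\frac{\log(1/\alpha)}{\varepsilon}+\min\Big\{\log\log N,\frac1\alpha\Big\}\right).
$$

*(b) If $P$ is uniform on $\{-1,1\}^N$ and $N\ge\ell^3$, then*
$$
M^\star(P,\alpha,\varepsilon)\ge\frac1C\left(\frac{\log(1/\alpha)}{\varepsilon}+\min\Big\{\log\log N,\frac1\alpha\Big\}\right).
$$

All proofs are in the appendix. Some remarks help to interpret the theorem.

1. The test is given none of $\sigma$, $c_i$, $v_i$ or $\mathbb ET$. If (2) fails, it may lose power, but its level is unaffected. The power guarantee holds at every single $x$ that satisfies (3).
2. Suppose all $c_i\le c$ and $N\ge4\ell^2$. Then $\sigma^2=Nc^2/4$ satisfies (2). The test thus rejects once McDiarmid's bound $\exp\{-2t^2/(Nc^2)\}$ falls below $\alpha^{1+\varepsilon}$.
3. If $T$ is additive, then $\sum_iv_i=\operatorname{Var}T\le\xi_\star^2$. Subject to the last two conditions in (2), the test attains (1). The constant $2$ in (3) cannot be lowered even with unlimited evaluations, by the moderate deviation asymptotics for a sum of random signs.
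4. The lower bound of order $\ell/\varepsilon$ holds even for tests that need only be valid for linear statistics. In this term, validity for all statistics costs only a constant factor.

The two terms of the lower bound have different sources. The first is the cost of an unknown scale, as in Student's $t$-test with $M$ degrees of freedom. The second is the cost of a binary search for the distance from $x$ at which $T$ starts to change.

## 3 An Optimal Test

### 3.1 A chain of local e-values

Partition the coordinates into blocks $B_1,\dots,B_K$ and draw $Z\sim P$. Define a function of block $k$ by
$$
g_k(\cdot)=T(x_{B_1},\dots,x_{B_{k-1}},\ \cdot\ ,Z_{B_{k+1}},\dots,Z_{B_K}).
$$
Put $U_{k,0}=x_{B_k}$ and draw $m\ge2$ independent null copies $U_{k,1},\dots,U_{k,m}$ of block $k$. For $\lambda\ge0$ and $0\le j\le m$, set
$$
w_{k,j}=e^{\lambda g_k(U_{k,j})},\qquad o_{k,j}=\frac{w_{k,j}}{\sum_{i\ne j}w_{k,i}},\qquad S_k(\lambda)=\frac{(m+1)\,o_{k,0}}{\sum_{j=0}^mo_{k,j}} .
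$$
Note that $S_k(0)=1$. The evidence we hope to collect from block $k$ is $a_k=\log(m\,o_{k,0})$.

**Proposition 2.** *For every $T$ and fixed $\lambda$, the product $\prod_kS_k(\lambda)$ has null mean one. Moreover, for every $A\ge0$,*
$$
\log S_k(\lambda)\ge\min\{a_k,A\}-\rho_k,\qquad\rho_k:=\frac{e^{2A}}{m^2}+\sum_{j=1}^m\Big(\frac{w_{k,j}}{\sum_{i\notin\{0,j\}}w_{k,i}}\Big)^2. \tag{4}
$$

We will take $A\approx\frac12\log m$, so that $\rho_k$ is of order $1/m$. This is the reason for using the odds $o_{k,j}$: with the weights $w_{k,j}$ in their place, the loss could be of order $m^{-1/2}$.

Let $\bar g_k$ be the null mean of $g_k$ over its own block, and let $\bar w_k=\frac1m\sum_{j=1}^me^{\lambda(g_k(U_{k,j})-\bar g_k)}$. The differences $g_k(x_{B_k})-g_k(Z_{B_k})$ telescope, so
$$
\sum_ka_k=\lambda\{T(x)-T(Z)\}+\lambda\sum_k\{g_k(Z_{B_k})-\bar g_k\}-\sum_k\log\bar w_k. \tag{5}
$$
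For fixed $x$, the middle sum is a martingale when read from $k=K$ down to $k=1$. Thus (5) is at least $\lambda t-\lambda^2\sigma^2/2$, up to lower-order terms.

The cap $A$ in (4) remains an obstacle. For example, if $T$ vanishes outside a small Hamming ball around $x$, then all of its increase occurs in the last block, and $\prod_kS_k\le m+1$.

### 3.2 Recovering evidence from a single block

Let $x,z$ be points with $n$ coordinates. Let $Q_u(x,z)$ be the law of the hybrid that independently takes each coordinate from $z$ with probability $u$, and from $x$ otherwise.

**Comparison.** The inputs are a function $f$, points $x,z$, numbers $0<u'\le u\le1/2$ and an integer $r\ge2$. Put $\eta=1-u'/u$. Draw one set $I\subset[n]$ that contains each coordinate independently with probability $2u$. Given $I$, draw independent hybrids $Y_1,Y_1',\dots,Y_r,Y_r'$ that equal $x$ outside $I$. Each coordinate in $I$ comes from $z$ with probability $(1-\eta)/2$ in $Y_i$, and with probability $1/2$ in $Y_i'$. The comparison *passes* if $f(Y_i)>f(Y_i')$ for at least $0.9r$ indices $i$.

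Marginally, $Y_i\sim Q_{u'}(x,z)$ and $Y_i'\sim Q_u(x,z)$. The $r$ trials are dependent because they all use the same $x$ and $z$. Even so, the null probability of passing is exponentially small in $r$.

**Proposition 3.** *Let $x$ and $z$ be independent draws from one product distribution. If $\eta\le r^{-1/2}$, then for every $f$ the comparison passes with probability at most $e^{-r/4}$.*

The next procedure finds a window $[u',u]$ on which the comparison has power.

**Zoom$(g,x,z,h)$.** Here $h\ge1$ is an integer and $\Delta=g(x)-g(z)>0$ is known.

1. Draw $Y\sim Q_{1/2}(x,z)$. If $g(x)-g(Y)\ge\Delta/2$, put $(f,y,y')=(g,x,z)$. Otherwise put $(f,y,y')=(-g,z,x)$. We call this choice the *orientation*. In both cases $D_1:=f(y)-f(Y)\ge\Delta/2$.
2. Let $\tau_j=2^{-1-j/4}\Delta$ and $j_{\max}=\lceil\log_2n\rceil+2$. For $1<j<j_{\max}$, let $D_j=f(y)-f(Y^{(j)})$, where $Y^{(j)}\sim Q_{2^{-j}}(y,y')$ is drawn when needed. For $j\ge j_{\max}$, let $D_j=0$. Try $j=2,4,8,\dots$ until $D_j<\tau_j$. Then bisect the last interval to find $j$ with $D_j\ge\tau_j$ and $D_{j+1}<\tau_{j+1}$. The *size* of the call is $s=h+\lceil\log j\rceil$.
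3. Put $q=\lceil8\sqrt s\rceil$ and $u_l=2^{-j-l/q}$ for $0\le l\le q$. Let $\mu(u)$ be the mean of $f$ under $Q_u(y,y')$. Estimate each $\mu(u_l)$ by an average of $q$ fresh draws. Choose $l<q$ to maximize the estimate of $\mu(u_{l+1})-\mu(u_l)$.
4. Run the comparison on $(f,y,y')$ with $(u,u',r)=(u_l,u_{l+1},64s)$. The call passes if the comparison does.

**Proposition 4.** *(a) A call uses at most $230s$ evaluations, and $s\le h+1+\log(\log_2n+3)$.*

*(b) There is a nonnegative function $R_h(g,x,z)$ of $g,x,z$ and independent auxiliary randomness with two properties. First, if a call on $(g,x,z)$ with any parameter $h'\ge h$ passes, then its size satisfies $e^{8s}\le R_h(g,x,z)$. Second, for every $g$, the mean of $R_h$ is at most $e^{-4h}$ when $x,z$ are independent draws from one product distribution.*

*(c) Fix $x,z$, let $g$ have bounded differences $c_i$, and put $V=\sum_ic_i^2$. Let $\delta=C_1hV/\Delta^2$, with $C_1$ a universal constant. There is an event determined by Steps 1 and 2, on which we say the call is sound, such that $\mathbb E[s\,\mathbb 1\{\text{not sound}\}]\le\delta$. Given any sound outcome of Steps 1 and 2, the call passes with probability at least $1-\delta$.*

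Both the cost of a call and the evidence it provides are proportional to its size. A single call already gives a useful test.

**Theorem 2.** *For every product distribution $P$ and every $\alpha\in(0,1)$, there is a valid test with $O(\ell+\log\log N)$ evaluations and the following property. Whenever $t=T(x)-\mathbb ET>0$, it rejects with probability at least*
$$
1-C_2(1+\ell)\,\frac{\sum_ic_i^2}{t^2}.
$$
*All constants are universal.*

### 3.3 Upper bounds via the chain test

To reach the sharp exponent, we run the chain and call Zoom only on the blocks that exceed the cap. For universal constants $K_0$ and $m_0$, put
$$
K=\lceil K_0\kappa\ell\rceil,\qquad m=\lceil m_0\kappa/\varepsilon\rceil,\qquad A=\lceil\tfrac12\log m\rceil,
$$
$$
\Lambda=Km,\qquad\Theta=e^{4+K/m}(1+K^2\Lambda^2)/\alpha .
$$

**Chain test.** The input includes a partition into $K$ blocks.

1. Draw $Z'\sim P$ and put $\hat t=T(x)-T(Z')$. If $\hat t\le0$, do not reject. Otherwise put $\lambda=2\ell/\hat t$.
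2. Compute $S_k(\lambda)$ and $a_k$ as in Section 3.1. Let $d_k$ be the range of the $m+1$ values $g_k(U_{k,j})$. *Flag* block $k$ if $a_k>A$.
3. For the flagged blocks in increasing order, call Zoom$(g_k,x_{B_k},U_{k,j},h_k)$. Here $j\in[m]$ minimizes $g_k(U_{k,j})$, and $h_k=\lceil\min\{a_k,\ell\}\rceil$. Stop once the sizes $s_k$ of the completed calls total at least $\ell$. Put $\hat R_k=e^{8s_k}$ if block $k$ had a call that passed, and $\hat R_k=0$ otherwise.
4. Let $\mathcal E(\lambda')=\prod_k\{S_k(\lambda')+\hat R_k\}$. Reject if $\mathcal E(0)\ge\Theta$, or if both $\mathcal E(\lambda)\ge\Theta$ and $\lambda\sum_kd_k\le\Lambda$.

The tilt $\lambda$ depends on the observation. The condition on $\sum_kd_k$ and the polynomial factor in $\Theta$ pay for this dependence, with no prior knowledge of the scale of $T$.

Call a partition *$\sigma$-regular* for $T$ if the following two conditions hold.

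- **(R1)** $V_k:=\sum_{i\in B_k}c_i^2\le8\kappa\sigma^2/K$ for every $k$.
- **(R2)** There are numbers $\sigma_k^2$ with $\sum_k\sigma_k^2\le\sigma^2$ such that every function $g$ obtained from $T$ by fixing the coordinates outside $B_k$ satisfies $\log\mathbb Ee^{\lambda(g-\mathbb Eg)}\le\lambda^2\sigma_k^2/2$ for $0\le\lambda\le\sqrt{2\ell}/\sigma$.

Condition (R2) involves only a truncated sub-Gaussian parameter. The truncation gap, which governs estimation in Liu, Xu and Xing (2026), plays no part.

**Proposition 5.** *Let $C\ell^{-1/2}\le\varepsilon\le1$, with $C$ large enough in terms of $\kappa$. For every partition, the chain test is valid and uses at most $C(\ell/\varepsilon+\log\log N)$ evaluations. If the partition is $\sigma$-regular for $T$ and (3) holds, the test rejects with probability at least $0.9$.*

Theorem 1(a) follows by choosing the partition at random.

## 4 Application

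We now turn to permutation tests. Let $P$ be uniform on the symmetric group $\mathfrak S_N$. Call $T$ *$c$-Lipschitz* if $|T(\pi\tau)-T(\pi)|\le c$ for all permutations $\pi$ and transpositions $\tau$. Call $T$ *linear* if $T(\pi)=\sum_ib_{i,\pi(i)}$ for some matrix $b$. Differences of two sample means, Wilcoxon statistics and sample correlations are linear.

**Theorem 3.** *Fix $\kappa\ge4$. There is $C=C(\kappa)$ such that, if $C\ell^{-1/2}\le\varepsilon\le1$ and $N\ge\ell^3$, some valid test on $\mathfrak S_N$ with at most $C(\ell/\varepsilon+\log\log N)$ evaluations has the following property. It rejects with probability at least $3/4$ whenever $T$ is $c$-Lipschitz and (3) holds for a $\sigma>0$ such that either*

*(a) $\sigma^2=Nc^2/4$, or*

*(b) $T$ is linear and $\sigma^2\ge\max\{\operatorname{Var}T,Nc^2/\kappa\}$.*

One test covers both cases, and it does not know $c$ or whether $T$ is linear. Case (a) is the Maurey–McDiarmid bound. Case (b) includes $\sigma^2=\xi_\star^2$ whenever $Nc^2\le\kappa\xi_\star^2$, so the test then attains (1) without estimating $\xi_\star^2$. The test splits the positions into random blocks and runs the chain on the permutations within blocks. For $G$ hypotheses with a Bonferroni correction, it needs $O(\varepsilon^{-1}\log G+\log\log N)$ evaluations per hypothesis.

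**A non-adaptive version:** A simpler procedure fixes $\lambda$, omits Zoom, and reports the reciprocal of $\prod_kS_k(\lambda)$ as a $p$-value. One may also use the soft ranks $\tilde S_k=(m+1)w_{k,0}/\sum_jw_{k,j}$. Both choices are valid by the proof of Proposition 2, though they lack the worst-case power guarantee.

The evaluation points of this version do not depend on $T$, so the same $K(m+1)$ runs of a pipeline serve all $G$ hypotheses. One can take $\lambda=\sqrt{2\ell}/\hat\xi$, where $\hat\xi^2$ is the estimator of Liu, Xu and Xing computed from independent null samples. An error in $\hat\xi^2$ then affects only power.

**Example 1.** Let $P=N(0,I_N)$ and $T(y)=N^{-1/2}\sum_iy_i$, with $N$ divisible by $18$. Suppose each coordinate of the observation has its mean shifted by $6/\sqrt N$. Take $18$ equal blocks, $m=49$ and $\lambda=6$, for a total of $900$ evaluations. The contribution of a block to $\lambda T$ is $N(2,2)$ for the observation and $N(0,2)$ for a null copy. Jensen's inequality gives
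$$
\mathbb E\sum_k\log\tilde S_k\ge18\Big(2-\log\frac{e^3+49e}{50}\Big)>15.8 .
$$
The $p$-value therefore has geometric mean below $1.4\times10^{-7}$. The usual Monte Carlo $p$-value with the same budget is at least $1.1\times10^{-3}$, and (1) at $t=6$ is about $1.5\times10^{-8}$.

## 5 Discussion

The floor $1/(M+1)$ is not a necessary price of validity for black-box statistics. Evaluating the statistic at hybrids of the observation and a null sample keeps the level for all statistics. For stable statistics it gives sub-Gaussian power at a cost logarithmic in $1/\alpha$, and for random signs this cost is optimal up to a constant factor.

The results have limitations. The constants in the worst-case analysis are large and have not been optimized. The range $\varepsilon\ll\ell^{-1/2}$ is not covered, and the matching lower bounds are proved for random signs only. Power rests on worst-case bounded differences, and we have not examined whether gene enrichment pipelines are stable enough to benefit. Proposition 1(b) shows that some stability is needed, but an average-case condition may suffice.

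## References

- Besag, J. and Clifford, P. (1989). Generalized Monte Carlo significance tests. *Biometrika* 76.
- Bonami, A. (1970). Étude des coefficients de Fourier des fonctions de $L^p(G)$. *Ann. Inst. Fourier* 20.
- Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.
- Burda, Y., Grosse, R. and Salakhutdinov, R. (2015). Accurate and conservative estimates of MRF log-likelihood using reverse annealing. *AISTATS*.
- Chatterjee, S. (2007). Stein's method for concentration inequalities. *Probab. Theory Related Fields* 138.
- Dombowsky, A., Engelhardt, B. E. and Ramdas, A. (2026). Besag–Clifford e-values for unnormalized testing. arXiv:2603.15845.
- Dwass, M. (1957). Modified randomization tests for nonparametric hypotheses. *Ann. Math. Statist.* 28.
- Golikov, N., Sukhov, V., Korotkevich, G. and Sergushichev, A. (2026). Hash-augmented adaptive multilevel splitting Monte Carlo algorithm for accurate estimation of two-sample permutation test p-values. arXiv:2607.12853.
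- Harrison, M. T. (2012). Conservative hypothesis tests and confidence intervals using importance sampling. *Biometrika* 99.
- Hemerik, J. and Goeman, J. (2018). Exact testing with random permutations. *Test* 27.
- Hoeffding, W. (1951). A combinatorial central limit theorem. *Ann. Math. Statist.* 22.
- Jha, M. and Raskhodnikova, S. (2013). Testing and reconstruction of Lipschitz functions with applications to data privacy. *SIAM J. Comput.* 42.
- Kearns, M. and Saul, L. (1998). Large deviation methods for approximate probabilistic inference. *UAI*.
- Knijnenburg, T. A., Wessels, L. F. A., Reinders, M. J. T. and Shmulevich, I. (2009). Fewer permutations, more accurate P-values. *Bioinformatics* 25.
- Liu, J., Xu, M. and Xing, J. (2026). Estimation of the sub-Gaussian parameter. arXiv:2606.06384.
- Lyons, T. J. and Zheng, W. (1988). A crossing estimate for the canonical process on a Dirichlet space and a tightness result. *Astérisque* 157–158.
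- Maurey, B. (1979). Construction de suites symétriques. *C. R. Acad. Sci. Paris* 288.
- McDiarmid, C. (1989). On the method of bounded differences. *Surveys in Combinatorics*.
- Siepmann, J. I. and Frenkel, D. (1992). Configurational bias Monte Carlo: a new sampling scheme for flexible chains. *Mol. Phys.* 75.
- Wang, R. and Ramdas, A. (2022). False discovery rate control with e-values. *J. R. Stat. Soc. B* 84.

## A Appendix

Whenever $C\ell^{-1/2}\le\varepsilon\le1$ is assumed, we take $C$ large. Then $\ell$ and $\varepsilon\sqrt\ell$ exceed any given constant that depends only on $\kappa$.

We use four standard facts; see Boucheron, Lugosi and Massart (2013) for background.

- **(F1)** (Efron–Stein.) The variance of a function of independent variables is at most the sum over $i$ of its expected conditional variance given all variables but the $i$th.
- **(F2)** (McDiarmid, 1989.) A function $g$ of independent variables with bounded differences $c_i$ satisfies $\log\mathbb Ee^{\lambda(g-\mathbb Eg)}\le\lambda^2\sum_ic_i^2/8$ for all real $\lambda$.
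- **(F3)** (Maurey, 1979; McDiarmid, 1989.) A $c$-Lipschitz function $g$ on $\mathfrak S_n$ satisfies $\log\mathbb Ee^{\lambda(g-\mathbb Eg)}\le\lambda^2nc^2/8$, and hence $\operatorname{Var}g\le nc^2/4$. Indeed, reveal the values of the permutation in order. Swapping two candidates for the next value shows that each martingale increment has conditional range at most $c$, so Hoeffding's lemma applies.
- **(F4)** (Bonami, 1970.) On the uniform cube $\{0,1\}^n$, let $\mathsf N_\eta F(\omega)$ be the mean of $F$ after each bit of $\omega$ is flipped independently with probability $(1-\eta)/2$. Then $\|\mathsf N_\eta F\|_r\le\|F\|_2$ for $r\ge2$ and $0\le\eta\le(r-1)^{-1/2}$.

### A.1 Proofs for Section 2

Here we prove the lower bounds. Theorem 1(a) is proved in Section A.2.3. By averaging, a valid test also has level $\alpha$ when the statistic is random and independent of $X$. We call the internal randomness of the test its *seed*.

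**Proof of Proposition 1.** Let $E\subset\Omega$ contain each point independently with probability $p=1/(M+1)$. Note that $p(1-p)^M\ge1/(e(M+1))$.

(a) Fix $(T,x)$. Let $T'$ equal the constant $T(x)$ on $E$, and equal $T$ elsewhere. Run the test on $(T',X)$ with $X\sim P$, and condition on the draws $Z_1,\dots,Z_M$. With probability at least $\frac12p(1-p)^M$, the point $X$ lies in $E$ and no $Z_j$ does. The test then sees the values $T(x),T(Z_1),\dots,T(Z_M)$. Hence $\alpha$ is at least $1/(2e(M+1))$ times the probability of rejecting $(T,x)$.

(b) Put $p_0=1/|\Omega|$. The inequality of Kearns and Saul (1998) gives $\xi_\star^2\le(1-2p_0)/\{2\log(|\Omega|-1)\}$. Since $t^2=(1-p_0)^2\ge1-2p_0$, the bound on (1) follows. Now fix $x$ and the seed. The runs on $\mathbb 1_{\{x\}}$ and $\mathbb 1_E$ coincide with probability at least $p(1-p)^M$. Average over $x$ and the seed, and use validity for $\mathbb 1_E$. ∎

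**Proof of Theorem 1(b).** Consider a valid test with $M$ evaluations that rejects every pair in $\mathcal A(\alpha,\varepsilon)$ with probability at least $3/4$. It suffices to bound $M$ below by each of the two terms separately.

*The term $\ell/\varepsilon$.* Suppose $M\le\ell/(100\varepsilon)$, so that $M<N$. Put $T_\beta(y)=\langle\beta,y\rangle$, $\theta=\sqrt{2(1+2\varepsilon)\ell}$ and $\nu=1+7\varepsilon$. Let $x$ be uniform, and consider two laws for $\beta$ given $x$:
$$
\mathbb P_0:\ \beta\sim N(0,\nu I_N),\qquad\mathbb P_1:\ \beta\sim N(\theta x/\sqrt N,I_N).
$$
Validity gives $\mathbb P_0(\text{reject})\le\alpha$.

Let $Y_0=\langle\beta,x\rangle/\sqrt N$. Under $\mathbb P_1$ we have $Y_0\sim N(\theta,1)$ and $\|\beta\|^2-Y_0^2\sim\chi^2_{N-1}$. Since $N\ge\ell^3$, with probability at least $0.9$,
$$
|Y_0-\theta|\le10,\qquad\big|\|\beta\|^2/N-1\big|\le1/\ell,\qquad\max_i|\beta_i|\le3\sqrt{\log N}.
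$$
For $T_\beta$ we have $v_i=\beta_i^2$, $c_i=2|\beta_i|$ and $T_\beta(x)-\mathbb ET_\beta=\sqrt N\,Y_0$. On the event above, (2) and (3) therefore hold with $\sigma=\|\beta\|$. Hence $\mathbb P_1(\text{reject})\ge0.9\cdot0.75>1/2$.

Apply Gram–Schmidt to $x$ and the successive queries. Add an arbitrary new direction whenever a query is linearly dependent on the earlier directions or the test has stopped. This gives orthonormal vectors $e_0=x/\sqrt N,e_1,\dots,e_M$. Put $Y_j=\langle\beta,e_j\rangle$. Each $e_j$ is determined by $x$, the seed and $Y_0,\dots,Y_{j-1}$. The decision is determined by $x$, the seed and $Y_0,\dots,Y_M$.

By rotational invariance, the $Y_j$ are independent given $x$ and the seed. Under $\mathbb P_0$ they are all $N(0,\nu)$. Under $\mathbb P_1$ they are $N(0,1)$ for $j\ge1$. Their log-likelihood ratio is thus at most
$$
\frac{Y_0^2}{2\nu}+\frac{\log\nu}2+W,\qquad W=\frac12\sum_{j=1}^M\{\log\nu-(1-\nu^{-1})Y_j^2\}.
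$$
We have $\log\nu-1+\nu^{-1}\le(\nu-1)^2/2$. So under $\mathbb P_1$, the variable $W$ has mean at most $49M\varepsilon^2/4\le\varepsilon\ell/8$ and variance at most $49M\varepsilon^2/2\le\ell/4$. Also, with probability at least $0.99$,
$$
\frac{Y_0^2}{2\nu}\le\frac{1+3\varepsilon}{1+7\varepsilon}\,\ell\le(1-\varepsilon/2)\ell .
$$
By Chebyshev's inequality, the log-likelihood ratio is at most $(1-\varepsilon/4)\ell$ with $\mathbb P_1$-probability at least $0.98$. A change of measure gives $\mathbb P_1(\text{reject})\le0.02+e^{-\varepsilon\ell/4}<1/2$. This is a contradiction.

*The term $\min\{\log\log N,1/\alpha\}$.* Let $d$ be the Hamming distance. For $N^{3/4}\le r\le N/4$, put
$$
T_{x,r}(y)=\min\{1,(2-d(x,y)/r)_+\}.
$$
Then $c_i\le1/r$, so (2) holds with $\sigma=\sqrt N/(2r)$. The statistic vanishes on at least half of the cube, so $T_{x,r}(x)-\mathbb ET_{x,r}\ge1/2\ge2\sigma\sqrt\ell$. Hence $(T_{x,r},x)\in\mathcal A(\alpha,\varepsilon)$.

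Let $b=8(M+1)$. Let $r_j=N^{3/4}b^{2j}$, $0\le j<J$, be all radii of this form that are at most $N/4$. Then $J\ge\log(N^{1/4}/4)/(2\log b)$, and the intervals $(r_j/b,r_jb]$ are disjoint. If $2^M>J/4$, then $M$ is at least a constant multiple of $\log\log N$, and we are done. Assume $2^M\le J/4$.

Fix $x$ and the seed. Over all runs with $T(x)=1$ and all earlier answers in $\{0,1\}$, the test can query fewer than $2^M$ points. Call $j$ *missed* if none of these points has distance from $x$ in $(r_j/b,r_jb]$. At least three quarters of the indices are missed. Averaging over uniform $x$ and the seed, we find one $j$ such that, with probability at least $1/2$, the index $j$ is missed and the test rejects $(T_{x,r_j},x)$.

Write $r=r_j$. On this event, induction on the queries shows that each query is of one of two kinds. A *near* query is at distance at most $r/b$ from $x$ and has answer $1$. A *far* query is at distance above $rb$ and has answer $0$.

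Now define a random statistic independent of $x$. Let $I\subset[N]$ contain each coordinate independently with probability $1/r$. Put $T'(y)=\chi(y_I)$, where the values of $\chi$ are independent Bernoulli variables with mean $1/(M+1)$.

Fix $x$ and a seed in the event above. With probability at least $1-M/b-Me^{-b}\ge3/4$, all near queries agree with $x$ on $I$ and no far query does. Given such an $I$, with probability at least $1/(e(M+1))$, the statistic $T'$ equals $1$ at $x$ and $0$ at all far queries. The run on $T'$ is then identical to the run on $T_{x,r}$, and the test rejects. Validity gives
$$
\alpha\ge\frac12\cdot\frac34\cdot\frac1{e(M+1)},
$$
so $M+1\ge1/(8\alpha)$. ∎

### A.2 Proofs for Section 3

#### A.2.1 The chain and the comparison

**Proof of Proposition 2.** Condition on $Z$ and on all variables $U_{l,j}$ with $l<k$. This fixes $g_k$ and $S_1,\dots,S_{k-1}$. Under the null, $U_{k,0},\dots,U_{k,m}$ remain independent and identically distributed. By symmetry, $S_k(\lambda)$ has conditional mean one. The first claim follows by iterating.

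For (4), drop the index $k$. Increasing $w_0$ increases $o_0$ and decreases every other $o_j$, so $S$ is increasing in $w_0$. Since $\rho$ does not involve $w_0$, we may lower $w_0$ and assume $a\le A$.

Put $p_j=w_j/\sum_iw_i$. Then $o_j=p_j+p_jo_j\le p_j+o_j^2$. As $o_0=e^a/m$, we get $\sum_jo_j\le1+\sum_jo_j^2\le1+\rho$. Therefore $S\ge mo_0/(1+\rho)\ge e^{a-\rho}$. ∎

**Proof of Proposition 3.** Generate $(x,z)$ by drawing two independent points and swapping their $i$th coordinates when $\omega_i=1$, where $\omega$ is uniform on $\{0,1\}^n$. Condition on the two points, on $I$, and on $\omega$ outside $I$. The hybrids that equal $x$ outside $I$ are now indexed by $\{0,1\}^I$, and $f$ is a fixed function on this cube.

The index $\omega_I$ of $x$ is uniform. The index of $Y_i$ is obtained by flipping each bit of $\omega_I$ with probability $(1-\eta)/2$. The indices of the $Y_i'$ are uniform and independent of everything else.

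Let $F(\omega)=\mathbb P(f(\omega')<f(\omega))$, with $\omega'$ uniform on the cube. A given one of $k$ exchangeable variables is their strict maximum with probability at most $1/k$. Hence $\mathbb EF\le1/2$ and $\mathbb EF^2\le1/3$.

Given $\omega_I$, the number $W$ of indices with $f(Y_i)>f(Y_i')$ is binomial with parameters $r$ and $\mathsf N_\eta F(\omega_I)$. By (F4),
$$
\mathbb E\,6^W=\|\mathsf N_\eta(1+5F)\|_r^r\le\|1+5F\|_2^r\le(43/3)^{r/2}.
$$
Markov's inequality completes the proof, because $0.9\log6-\frac12\log(43/3)>1/4$. ∎

#### A.2.2 The Zoom procedure

**Proof of Proposition 4.** (a) The search in Step 2 ends with some $j<j_{\max}$, because $D_1\ge\tau_1$ and $D_j<\tau_j$ for $j\ge j_{\max}$. This gives the bound on $s$. Steps 1 and 2 use at most $2\log_2j+2\le3s$ evaluations. Since $q\le9\sqrt s$, Step 3 uses $q(q+1)\le90s$. Step 4 uses $128s$.

(b) The comparison in Step 4 is specified by the orientation and by $(s,j,l)$, where $j\le e^s$ and $0\le l<q$. Draw independent randomness in advance for every such specification, and let the call use the one it selects. Define $R_h$ as the sum of $e^{8s}$ over all specifications with $s\ge h$ whose comparison passes. The first property is then immediate.

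Each comparison has $\eta=1-2^{-1/q}\le1/q\le(64s)^{-1/2}$. Proposition 3 applies in both orientations and gives
$$
\mathbb ER_h\le\sum_{s\ge h}18\sqrt s\,e^{s}e^{8s}e^{-16s}\le\frac{18}e\sum_{s\ge h}e^{-6s}\le e^{-4h}.
$$

(c) In this part $C$ is a universal constant that may change. By (F1), the variance of $f$ under $Q_u(y,y')$ is at most $uV$.

Imagine that the $D_j$ are drawn in advance for all $j$ and both orientations. Put $\zeta_j=D_j-\{f(y)-\mu(2^{-j})\}$. For each fixed orientation,
$$
\mathbb E\zeta_j^2\le2^{-j}V\qquad\text{for all }j\ge1 .
$$
For $j<j_{\max}$ this is the variance bound. For $j\ge j_{\max}$ it follows from $|\zeta_j|\le2^{-j}\sum_ic_i\le2^{-j}\sqrt{nV}$ and $2^{-j}n\le1$.

Say that the call is sound if $|\zeta_j|,|\zeta_{j+1}|\le\tau_j/40$ for the selected orientation and index $j$. Chebyshev's inequality and a union bound give
$$
\mathbb E[s\,\mathbb 1\{\text{not sound}\}]\le C\sum_{j\ge1}(h+\lceil\log j\rceil)\,\frac{2^{-j/2}V}{\Delta^2}\le\frac{ChV}{\Delta^2}.
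$$

Now condition on a sound outcome of Steps 1 and 2. Then
$$
\mu(2^{-j-1})-\mu(2^{-j})\ge\tau_j-\tau_{j+1}-\tau_j/20\ge\tau_j/10 .
$$
So one of the $q$ increments $\mu(u_{l+1})-\mu(u_l)$ is at least $\gamma:=\tau_j/(10q)$.

Each of the $q+1$ estimates in Step 3 has variance at most $2^{-j}V/q$. They are all within $\gamma/8$ of their means, except with probability $128\cdot2^{-j}V/\gamma^2$. When they are, the selected increment is at least $\gamma/2$.

Given such a selection, each $f(Y_i)-f(Y_i')$ in Step 4 has mean at least $\gamma/2$ and variance at most $4\cdot2^{-j}V$. The expected fraction of unsuccessful trials is thus at most $16\cdot2^{-j}V/\gamma^2$. By Markov's inequality, the comparison fails with at most ten times this probability.

Altogether, the conditional probability of failure is at most
$$
\frac{288\cdot2^{-j}V}{\gamma^2}\le\frac{Cs\,2^{-j/2}V}{\Delta^2}\le\frac{ChV}{\Delta^2}.\qquad∎
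$$

**Proof of Theorem 2.** Draw $Z\sim P$ and put $h=\lceil\ell/12\rceil$. Reject if $T(x)>T(Z)$ and Zoom$(T,x,Z,h)$ passes. The number of evaluations is bounded by Proposition 4(a).

Rejection implies $R_h\ge e^{8h}$. By Proposition 4(b), this has null probability at most $e^{-12h}\le\alpha$.

Let $V=\sum_ic_i^2$. Since $\operatorname{Var}T\le V/4$, we have $\Delta\ge t/2$ except with probability $V/t^2$. Given such a $Z$, Proposition 4(c) bounds the probability of failure by $2\delta\le8C_1hV/t^2$. ∎

#### A.2.3 The chain test

We first fix $K_0\ge16$ so that $32C_1/K_0\le1/200$. We then fix $m_0$ so large that
$$
2001K/m\le\varepsilon\ell/6,\qquad 2A+2+200\sqrt m\le m. \tag{6}
$$
Up to constants depending on $\kappa$, we have $K=O(\ell)$ and $m=O(\sqrt\ell)$. Once $C$ is large, it follows that
$$
A\le\ell,\qquad\log\Theta\le\ell+K/m+\sqrt\ell\le4\ell. \tag{7}
$$

**Proof of Proposition 5.** *Cost.* Steps 1 and 2 of the test use at most $1+K(m+1)$ evaluations. In Step 3, the calls before the last have total size below $\ell$, and the last has size $O(\ell+\log\log N)$. Proposition 4(a) gives the stated bound.

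*Validity.* Let the observation be $X\sim P$, and put $R_k^*=\sum_{j=1}^mR_A(g_k,X_{B_k},U_{k,j})$. Every call has $h_k\ge A$. Hence $\hat R_k\le R_k^*$, however the calls were selected.

Let $\mathcal F_k$ be generated by $Z$ and, for $l\le k$, by $U_{l,0},\dots,U_{l,m}$ and the auxiliary randomness of $R_l^*$. The function $g_k$ is $\mathcal F_{k-1}$-measurable. Proposition 4(b) therefore gives $\mathbb E[R_k^*\mid\mathcal F_{k-1}]\le me^{-4A}\le1/m$.

For $l\in[K]$ and $i\in[K\Lambda^2]$, put $\lambda_{l,i}=i/(K\Lambda d_l)$, or $\lambda_{l,i}=0$ if $d_l=0$. Define
$$
E_0=\prod_k(1+R_k^*),\qquad E_{l,i}=\prod_{k<l}(1+R_k^*)\prod_{k\ge l}\{S_k(\lambda_{l,i})+R_k^*\}.
$$
The variable $\lambda_{l,i}$ is $\mathcal F_l$-measurable. Given $\mathcal F_{l-1}$, it is a symmetric function of $U_{l,0},\dots,U_{l,m}$. By exchangeability, $\mathbb E[S_k(\lambda_{l,i})\mid\mathcal F_{k-1}]=1$ for every $k\ge l$. So each of these $1+K^2\Lambda^2$ products has mean at most $(1+1/m)^K\le e^{K/m}$.

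We claim that every $\lambda\ge0$ with $\lambda\sum_kd_k\le\Lambda$ satisfies
$$
\mathcal E(\lambda)\le e^4\Big(E_0+\sum_{l,i}E_{l,i}\Big). \tag{8}
$$
Direct differentiation gives $|\partial_\lambda\log o_{k,j}|\le d_k$, and so $|\partial_\lambda\log S_k|\le2d_k$.

Let $l$ be the first index with $\lambda d_l\ge1/K$. Replacing $\lambda$ by $0$ in all earlier factors changes the product by a factor of at most $e^2$. If there is no such $l$, the same argument gives $\mathcal E(\lambda)\le e^2E_0$.

Otherwise $i=\lfloor K\Lambda\lambda d_l\rfloor$ belongs to $[K\Lambda^2]$, and
$$
0\le\lambda-\lambda_{l,i}\le1/(K\Lambda d_l)\le\lambda/\Lambda .
$$
Replacing $\lambda$ by $\lambda_{l,i}$ in the remaining factors costs at most another $e^2$. This proves (8).

Rejection forces the right side of (8) to be at least $\Theta$. By Markov's inequality, this has probability at most $\alpha$.

*Power.* Fix $x$ and put $t=T(x)-\mathbb ET$. Letting $\lambda\downarrow0$ in (R2) shows that each $g_k$ has variance at most $\sigma_k^2$. By (F1) applied to the blocks, $\operatorname{Var}T\le\sigma^2$. We proceed in five steps.

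(i) With probability at least $0.99$ we have $|\hat t-t|\le10\sigma$. Condition on such a $Z'$. Then $\hat t\ge\sigma\sqrt{2(1+\varepsilon/2)\ell}$, and therefore
$$
\lambda\hat t=2\ell,\qquad\lambda^2\sigma^2/2\le(1-\varepsilon/3)\ell,\qquad\lambda^2V_k\le16/K_0\le1 .
$$
In particular, $\lambda$ lies in the range covered by (R2).

(ii) We bound the three terms of (5). With probability at least $0.99$, $|T(Z)-\mathbb ET|\le10\sigma$.

The function $g_k$ depends on $Z$ only through the blocks after $k$. So the terms $g_k(Z_{B_k})-\bar g_k$ are martingale differences in reverse order, and their sum has variance at most $\sigma^2$. With probability at least $0.99$, it is at least $-10\sigma$.

Given $Z$, the $\bar w_k$ are independent, and $\mathbb E\prod_k\bar w_k\le e^{\lambda^2\sigma^2/2}$ by (R2). With probability at least $0.99$, $\sum_k\log\bar w_k\le\lambda^2\sigma^2/2+5$.

On these three events,
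$$
\sum_ka_k\ge2\ell-30\lambda\sigma-\lambda^2\sigma^2/2-5\ge(1+\varepsilon/3)\ell-50\sqrt\ell\ge0. \tag{9}
$$

(iii) Given $Z$, let $w=e^{\lambda(g_k(U_{k,1})-\bar g_k)}$. By (F2), $\mathbb Ew^{2}$ and $\mathbb Ew^{-2}$ are at most $e^{1/2}$. By independence and the convexity of $u\mapsto u^{-2}$,
$$
\mathbb E\rho_k\le\frac{e^2}m+\frac{m}{(m-1)^2}\,\mathbb Ew^2\,\mathbb Ew^{-2}\le\frac{20}m .
$$
Let $d_k'$ be the range of $g_k(U_{k,1}),\dots,g_k(U_{k,m})$. Since $d_k'\le2\{\sum_{j\ge1}(g_k(U_{k,j})-\bar g_k)^2\}^{1/2}$, we have $\mathbb E[\lambda d_k']\le2\sqrt m$. So, with probability at least $0.98$,
$$
\sum_k\rho_k\le2000K/m,\qquad\lambda\sum_kd_k'\le200K\sqrt m. \tag{10}
$$

(iv) Condition on everything drawn in Steps 1 and 2 of the test. For a flagged block, the gap passed to Zoom satisfies $\Delta\ge a_k/\lambda$. Also $a_k>1$, so $h_k\le2a_k$. The parameter $\delta$ of Proposition 4(c) is therefore at most $2C_1\lambda^2V_k\le1/200$.

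Let $\mathcal J_0$ consist of the first $\lceil\ell\rceil$ flagged blocks, or all of them if there are fewer. Imagine that Steps 1 and 2 of Zoom are run in advance on all of $\mathcal J_0$. Their outcomes determine the set $\mathcal J$ of blocks that are actually called, and the total size $\Sigma=\sum_{k\in\mathcal J}s_k$. Since sizes are positive integers, $\mathcal J\subset\mathcal J_0$ and $\Sigma\ge|\mathcal J_0|$.

By Markov's inequality, the calls that are not sound have total size at most $|\mathcal J_0|/4\le\Sigma/4$, except with probability $0.02$. Given the advance outcomes, the sound calls in $\mathcal J$ that fail have total size at most $\Sigma/4$, except with probability $0.02$. Hence, with probability at least $0.96$,
$$
\sum_{k\in\mathcal J:\ \text{call passes}}8s_k\ge4\Sigma. \tag{11}
$$

(v) All the events above hold together with probability at least $0.9$. Suppose they do.

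If $\Sigma\ge\ell$, then (11) and (7) give $\log\mathcal E(0)\ge4\ell\ge\log\Theta$, and the test rejects.

If $\Sigma<\ell$, then every flagged block was called. Each has $h_k\le s_k<\ell$, and so $a_k\le s_k$. Use $\hat R_k$ for the blocks whose call passed, and (4) for all other blocks. This gives
$$
\log\mathcal E(\lambda)\ge\sum_{k\text{ not flagged}}a_k+4\Sigma-\sum_k\rho_k\ge\sum_ka_k-\sum_k\rho_k .
$$
By (6), (7), (9) and (10), the right side is at least $\log\Theta$.

It remains to check the condition on $\sum_kd_k$. The positive parts of the $a_k$ total at most $KA+\ell$, and $\sum_ka_k\ge0$. Hence $\sum_k|a_k|\le2K(A+1)$. The number $\log(\frac1m\sum_{j\ge1}w_{k,j})$ lies between the smallest and largest of the $\lambda g_k(U_{k,j})$ with $j\ge1$. Therefore $\lambda d_k\le|a_k|+\lambda d_k'$. By (6) and (10), $\lambda\sum_kd_k\le Km=\Lambda$, and the test rejects. ∎

**Proof of Theorem 1(a).** Assign the coordinates independently and uniformly to $K$ blocks. Run the chain test with $\varepsilon/4$ in place of $\varepsilon$. It is valid conditionally on the partition, and hence valid.

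Let $(T,x)$ satisfy (2) and (3), and put $\tilde\sigma^2=(1+\varepsilon/4)\sigma^2$. Then (3) also holds with $(\tilde\sigma,\varepsilon/4)$ in place of $(\sigma,\varepsilon)$. We show that the partition is $\tilde\sigma$-regular with probability at least $0.95$.

Each $V_k$ is a sum of independent terms in $[0,\sigma^2/\ell^2]$, with mean at most $\kappa\sigma^2/K$. By Chernoff's bound, (R1) fails with probability at most $K\exp(-\kappa\ell^2/K)\le0.05$.

For (R2), reveal the coordinates of a block one at a time. The $i$th martingale increment is at most $c_i$. By Jensen's inequality, its conditional variance is at most $v_i$. Since $e^u\le1+u+\frac12u^2e^{u_+}$, for $0\le\lambda\le\sqrt{2\ell}/\sigma$ we obtain
$$
\log\mathbb Ee^{\lambda(g-\mathbb Eg)}\le\frac{\lambda^2}2\,e^{\sqrt{2/\ell}}\sum_{i\in B_k}v_i\le\frac{\lambda^2}2(1+\varepsilon/4)\sum_{i\in B_k}v_i. \tag{12}
$$
This is (R2). By Proposition 5, the test rejects with probability at least $0.85$, and it uses $O(\ell/\varepsilon+\log\log N)$ evaluations.

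If $\log\log N>1/\alpha$, use the ordinary Monte Carlo test instead. It rejects when $T(x)$ exceeds the values at $\lceil1/\alpha\rceil$ null draws. Inequality (12), applied to all coordinates with $\lambda=\sqrt{2\ell}/\sigma$, gives $P(T\ge T(x))\le\alpha^{1+\varepsilon/2}$. So this test fails to reject with probability at most $2\alpha^{\varepsilon/2}<1/4$. ∎

### A.3 Details of Section 4

**Proof of Theorem 3.** *The test.* Choose a uniformly random partition of $[N]$ into $K$ blocks with fixed sizes $n_k$ that differ by at most one. Then $2\le n_k\le2N/K$. Let $H$ be the subgroup that preserves every block. Write $x=x^\circ\pi$, where $x^\circ$ is the lexicographically first element of $xH$. Under the null, $\pi$ is uniform on $H$ given the partition and $x^\circ$.

Every element of $\mathfrak S_n$ is uniquely a product $(1\ j_1)(2\ j_2)\cdots(n\ j_n)$ with $j_i\ge i$. Using this encoding in each block turns the uniform law on $H$ into a product distribution on $N$ coordinates, grouped into $K$ blocks. Run the chain test on the statistic $\pi\mapsto T(x^\circ\pi)$, with $\varepsilon/4$ in place of $\varepsilon$. Its validity and cost follow from Proposition 5.

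For power, note that $Nc^2\le\kappa\sigma^2$ in both cases. Put $\tilde\sigma^2=(1+\varepsilon/4)\sigma^2$.

*The conditional mean.* Let $\bar T$ be the average of $T$ over $xH$. Draw the partition and then a uniform element $\pi'$ of $H$. The law of $\pi'$ is invariant under conjugation, and its expected number of cycles is at most $K(1+\log N)$.

A permutation with $r$ cycles is $r-1$ transpositions away from an $N$-cycle. Choose an $N$-cycle uniformly among those nearest to $\pi'$. By conjugation invariance, it is a uniform $N$-cycle. The same construction applies to a uniform element of $\mathfrak S_N$, which has at most $1+\log N$ cycles on average. Gluing the two couplings, we couple $\pi'$ with a uniform permutation at expected transposition distance at most $(K+1)(1+\log N)$.

By Jensen's inequality, (F3) and $N\ge\ell^3$,
$$
\mathbb E|\bar T-\mathbb ET|\le c\sqrt N/2+c(K+1)(1+\log N)\le c\sqrt N\le\sqrt\kappa\,\sigma .
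$$
So, with probability at least $0.99$,
$$
T(x)-\bar T\ge\sigma\sqrt{2(1+\varepsilon)\ell}-100\sqrt\kappa\,\sigma\ge\tilde\sigma\sqrt{2(1+\varepsilon/4)\ell}.
$$
It remains to show that the partition is $\tilde\sigma$-regular with probability at least $0.99$.

*Condition (R1).* Changing one coordinate $j_i$ multiplies the permutation by at most two transpositions. Thus $c_i\le2c$, and $V_k\le4n_kc^2\le8\kappa\sigma^2/K$.

*Condition (R2) in case (a).* By (F3), we may take $\sigma_k^2=n_kc^2/4$.

*Condition (R2) in case (b).* We use the exchangeable pair method of Chatterjee (2007). Subtracting a constant from $T$, we may assume that all row and column sums of $b$ vanish. Then $b_{ij}$ is the average of $b_{ij}+b_{i'j'}-b_{ij'}-b_{i'j}$ over $i',j'$, so $|b_{ij}|\le c$.

The statistic is a sum of one term per block. Let $g$ be the centered term of block $k$, and write $n=n_k$. The variance of a linear statistic on $\mathfrak S_n$ is $(n-1)^{-1}$ times the sum of squares of its doubly centered matrix (Hoeffding, 1951). Double centering is an orthogonal projection, so
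$$
\operatorname{Var}T=\frac1{N-1}\sum_{i,j}b_{ij}^2,\qquad\operatorname{Var}g\le\Upsilon_k:=\frac1{n-1}\sum_{i,j\in B_k}b_{i,x(j)}^2 .
$$

Let $\pi_k$ be a uniform permutation of the block, and let $g'$ be the value of $g$ after two independent uniform positions of $\pi_k$ are swapped. Then $(g,g')$ is exchangeable, and $\mathbb E[g-g'\mid\pi_k]=2g/n$. Put $\Gamma=\frac n4\mathbb E[(g-g')^2\mid\pi_k]$, so that $\mathbb E\Gamma=\operatorname{Var}g$. The inequality $|e^u-e^v|\le\frac12|u-v|(e^u+e^v)$ gives, for $\lambda\ge0$,
$$
\mathbb E[ge^{\lambda g}]=\frac n4\,\mathbb E[(g-g')(e^{\lambda g}-e^{\lambda g'})]\le\lambda\,\mathbb E[\Gamma e^{\lambda g}].
$$

The variable $\Gamma$ is $1/(4n)$ times a sum of $n^2$ terms in $[0,c^2]$. Since $g$ is linear, a transposition alters at most $4n$ of them. Thus $\Gamma$ is $c^2$-Lipschitz, and by (F3) its standard deviation is at most $c^2\sqrt n/2$.

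For $0\le\lambda\le\sqrt{2\ell}/\sigma$, fact (F3) also gives $(\mathbb Ee^{2\lambda g})^{1/2}\le e^{\lambda^2nc^2/4}\le2$, while $\mathbb Ee^{\lambda g}\ge1$. By the Cauchy–Schwarz inequality,
$$
\frac d{d\lambda}\log\mathbb Ee^{\lambda g}\le\lambda\,(\Upsilon_k+c^2\sqrt{n_k}).
$$
Integrating, we may take $\sigma_k^2=\Upsilon_k+c^2\sqrt{n_k}$.

Finally, let $\Upsilon=\sum_k\Upsilon_k$. Two distinct positions both lie in $B_k$ with probability $n_k(n_k-1)/\{N(N-1)\}$. Hence $\mathbb E\Upsilon\le\operatorname{Var}T+2Kc^2$. Exchanging two positions between blocks changes $\Upsilon$ by at most $6c^2$. So (F3), applied to a uniform permutation that generates the partition, bounds the standard deviation of $\Upsilon$ by $3c^2\sqrt N$. With probability at least $0.99$,
$$
\sum_k\sigma_k^2\le\operatorname{Var}T+c^2\big(2K+30\sqrt N+\sqrt{KN}\big)\le\sigma^2\big(1+33\kappa\sqrt{K/N}\big)\le\tilde\sigma^2 .
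$$

In both cases, Proposition 5 now shows that the test rejects with probability at least $0.9-0.02>3/4$. ∎
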